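\documentclass{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}
\title{An elementary count of the decompositions\\ of an Abelian surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In how many ways is a complex Abelian surface a product of two elliptic curves?
S.~Ma expressed this number in terms of the transcendental lattice.
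We give a short proof of his formulae by linear algebra over $\Z$, and we correct one of them.
\footnote[0]{Keywords: Abelian surface, elliptic curve, binary quadratic form, discriminant form.}
\footnote[0]{MSC: 14K02, 14H52, 11E16.}
\end{abstract}

\section{Introduction and main results}

All Abelian surfaces and elliptic curves below are defined over $\C$.

A product $A$ of two elliptic curves need not determine its factors.
Write $\rho(A)$ for its Picard number and $T_A$ for its transcendental lattice.
The possible pairs of factors were counted by Hayashida \cite{Ha} for $\rho(A)=3$,
and by Shioda and Mitani \cite{S-M} for $\rho(A)=4$ and $T_A$ a primitive form.
Ma \cite{Ma} treated all cases by classifying the embeddings of the hyperbolic plane into the N\'eron-Severi lattice.
His proof rests on Shioda's Torelli theorem \cite{Sh} and on Nikulin's theorems \cite{Ni}
on the uniqueness of an indefinite lattice $L$ in its genus and the surjectivity of $O(L)\to O(D_L)$.
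For $\rho(A)=4$, Laface \cite{La} later listed the decompositions and counted them again,
using the theory of \cite{S-M}, a generalized Dirichlet composition and ring class fields.

Our aim is a proof of Ma's formulae that needs none of these tools. We begin by recalling what is counted.

\begin{definition}
A {\it decomposition\/} of an Abelian surface $A$ is an ordered pair $(E_1,E_2)$ of one-dimensional subtori with $A=E_1\oplus E_2$.
If there is one, $A$ is {\it decomposable}.
We write $\widetilde{\delta}(A)$ for the number of decompositions up to isomorphism of each factor,
and $\delta(A)$ for the number obtained when $(E_1,E_2)$ is also identified with $(E_2,E_1)$.
\end{definition}

For an even lattice $T$, let $D_T$ be its discriminant form, $\mathcal{G}(T)$ its genus,
and $\widetilde{\mathcal{G}}(T)$ the set of oriented lattices in that genus up to orientation-preserving isometry.
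Let $\tau(n)$ count the primes dividing $n>1$, and set $\tau(1)=1$ as in \cite{Ma}. Put
\[
L_4(n)=\begin{pmatrix}2n&0\\0&2n\end{pmatrix},\qquad
L_6(n)=\begin{pmatrix}2n&n\\n&2n\end{pmatrix}.
\]

\begin{theorem}\label{main1}
A decomposable Abelian surface $A$ has $2\le\rho(A)\le4$, and the following hold.

$(1)$ If $\rho(A)=2$, then $\delta(A)=1$.

$(2)$ If $\rho(A)=3$ and $\det T_A=-2N$, then $\delta(A)=2^{\tau(N)-1}$.

$(3)$ If $\rho(A)=4$ and $T_A$ is not $L_4(n)$ or $L_6(n)$ with $n>1$, then
\[
\delta(A)=\sum_{M\in\mathcal{G}(T_A)}|O(D_M)/O(M)|.
\]

$(4)$ If $\rho(A)=4$ and $T_A$ is $L_4(n)$ or $L_6(n)$ with $n>1$, then
\[
\delta(A)=
\begin{cases}
(2^{-4}+2^{-\tau(n)-3})\cdot|O(D_{T_A})|, & T_A\simeq L_4(n),\\
3^{-2}\,(2^{-2}+2^{-\tau(n)})\cdot|O(D_{T_A})|, & T_A\simeq L_6(n).
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{main2}
In the four cases of Theorem \ref{main1}, the number $\widetilde{\delta}(A)$ is respectively

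$(1)$ $2$;

$(2)$ $1$ for $N=1$, and $2^{\tau(N)}$ for $N>1$;

$(3)$ $2^{-1}\cdot|\widetilde{\mathcal{G}}(T_A)|\cdot|O(D_{T_A})|$;

$(4)$ $2\delta(A)$.
\end{theorem}

These are Theorems 1.2 and 1.3 of \cite{Ma}, with one correction.
For $L_6(n)$ with $n$ even, \cite{Ma} has $\tau(n/2)$ in place of $\tau(n)$.
The two versions differ exactly when $n\equiv2\pmod 4$ and $n>2$, and there the formula of \cite{Ma} is false.
For instance it gives $\delta(A)=6$ for $n=6$, whereas $\delta(A)=4$ (Example \ref{six}).

The simplification comes from replacing the N\'eron-Severi lattice by the K\"unneth component $H^1(E_1,\Z)\otimes H^1(E_2,\Z)$.
This is the lattice of integral $2\times2$ matrices, and its Hodge structure remembers the two curves.
For $\rho(A)=4$ it is glued from $T_A$ and a second binary lattice, and Ma's formulae count the gluings.
The exceptional case (4) is reduced to counting the idempotents of $\Z/n\Z$.
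Apart from basic facts on complex tori, we use only elementary divisors, Minkowski's convex body theorem and the reduction of binary forms.

Several ingredients have precedents.
The correspondence between pairs of CM points and gluings of binary lattices was studied by Hosono, Lian, Oguiso and Yau \cite{HLOY} in conformal field theory;
it is the closest earlier idea known to us.
Proposition \ref{rigid} is a theorem of \cite{S-M}, and the normal form in its proof should be compared with Bhargava's pairs of alternating forms \cite{Bh}.
Lemmas \ref{glue} and \ref{genus} are special cases of results in \cite{Ni}.
The statements of Propositions \ref{weak} and \ref{three}, and the plan of evaluating the former by the sizes of double cosets, are taken from \cite{Ma}.
All of these statements are proved below.

After the conventions in Sect.~2, we obtain double coset formulae for $\rho(A)=4$ in Sect.~3.
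Picard numbers $2$ and $3$ are settled directly in Sect.~4.
The double cosets are counted in Sect.~5.

\section{Conventions}

Let $\omega_A\in H^2(A,\C)$ be the class of a non-zero holomorphic $2$-form.
By the Lefschetz theorem on $(1,1)$-classes, $T_A$ is the smallest primitive sublattice of $H^2(A,\Z)=\bigwedge^2H^1(A,\Z)$
whose complexification contains $\omega_A$.
A {\it Hodge isometry\/} $T_A\to T_B$ is an isometry taking $\C\omega_A$ to $\C\omega_B$.
If $\rho(A)=4$, then $T_A$ is positive-definite of rank $2$.
Its complexification has just two isotropic lines, $\C\omega_A$ and $\C\overline{\omega}_A$, and reflections exchange them.
The Hodge isometries of $T_A$ therefore form the group $SO(T_A)$.

Lattices are even, and $x^2$ means $(x,x)$. We write $L(n)$ for $L$ with its form multiplied by $n$.
The discriminant form is $D_L=L^\vee/L$ with the function $x^2\bmod 2\Z$.
In coset spaces, a group of isometries of $L$ acts through its image in $O(D_L)$.
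Two lattices are in the same genus if they are isometric over $\R$ and over every $\Z_p$.
In that case the set $\Iso(D_M,D_T)$ of isometries between their discriminant forms is non-empty,
since the $p$-part of $D_L$ depends only on $L\otimes\Z_p$.

\begin{lemma}\label{glue}
Let $T$ and $M$ be non-degenerate lattices.
The even unimodular overlattices of $T\oplus M(-1)$ in which both summands are primitive are exactly the lattices
\[
W_\varphi=\{(x,y)\in T^\vee\oplus M^\vee \mid x+T=\varphi(y+M)\},\qquad \varphi\in\Iso(D_M,D_T).
\]
\end{lemma}

\begin{proof}
By unimodularity and primitivity, such an overlattice projects onto $T^\vee$ and onto $M^\vee$, with kernels $M$ and $T$.
Its image in $D_T\oplus D_M$ is thus the graph of an isomorphism, which is an isometry by evenness.
Conversely, $W_\varphi$ is even, both summands are primitive in it, and it is unimodular because the index is $|D_T|=|D_M|$.
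\end{proof}

Let $H_1,H_2$ be free $\Z$-modules of rank $2$ with unimodular alternating forms $\langle\,,\rangle$.
We give $H_1\otimes H_2$ the form
\begin{equation}\label{tensor}
(x\otimes y,\;x'\otimes y')=-\langle x,x'\rangle\langle y,y'\rangle .
\end{equation}
In bases with $\langle x_1,x_2\rangle=\langle y_1,y_2\rangle=1$, the square of $\sum a_{ij}\,x_i\otimes y_j$ is $-2\det(a_{ij})$.
So this lattice is the sum of two hyperbolic planes.
Over any field, the zeros of the determinant are the pure tensors,
and a plane of pure tensors is of one of the two {\it types\/} $H_1\otimes y$ and $x\otimes H_2$.
We need the following classical fact.

\begin{lemma}\label{unimodular}
Every even unimodular lattice $W$ of signature $(2,2)$ is isometric to $H_1\otimes H_2$.
\end{lemma}

\begin{proof}
Changing the sign of the form on a negative plane gives a Euclidean norm on $W\otimes\R$,
with $|x^2|\le\|x\|^2$, for which $W$ has covolume $1$.
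The ball $\|x\|^2<2$ has volume $2\pi^2>2^4$, so by Minkowski's theorem it contains a non-zero $x\in W$.
As $W$ is even, $x^2=0$.
A primitive isotropic vector of an even unimodular lattice lies in a hyperbolic plane, which splits off.
The complement has determinant $-1$. It is therefore isotropic, and so is a hyperbolic plane too.
\end{proof}

\section{Weak formulae}

\subsection{Pairs of elliptic curves}

Call $(W,\C\omega)$ a {\it Hodge lattice\/} if $W$ is even unimodular of signature $(2,2)$
and $\omega\in W\otimes\C$ satisfies $\omega^2=0$ and $(\omega,\overline{\omega})>0$.
Elliptic curves $E_1,E_2$ with $H_j=H^1(E_j,\Z)$ and $H^{1,0}(E_j)=\C\omega_j$ give the Hodge lattice
\[
W(E_1,E_2)=H_1\otimes H_2\subset H^2(E_1\times E_2,\Z),\qquad \omega=\omega_1\otimes\omega_2,
\]
on which the cup product is (\ref{tensor}).
It is primitive in $H^2$, so it contains $T_{E_1\times E_2}$.
We orient it by the basis $x_1\otimes y_1$, $x_1\otimes y_2$, $x_2\otimes y_1$, $x_2\otimes y_2$.
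This does not depend on the bases of $H_1$ and $H_2$, because $\det(g\otimes h)=(\det g\det h)^2$.
The {\it swap\/} $x\otimes y\mapsto y\otimes x$ is an orientation-reversing isomorphism of Hodge lattices $W(E_1,E_2)\to W(E_2,E_1)$.

\begin{prop}\label{pairs}
On isomorphism classes, $(E_1,E_2)\mapsto W(E_1,E_2)$ is a bijection from ordered pairs of elliptic curves to oriented Hodge lattices.
Hence it is also a bijection from unordered pairs to Hodge lattices.
\end{prop}

\begin{proof}
Given a Hodge lattice, write $W=H_1\otimes H_2$ by Lemma \ref{unimodular}.
Since $\omega^2=0$, we have $\omega=\omega_1\otimes\omega_2$.
The real numbers $i\langle\omega_j,\overline{\omega}_j\rangle$, $j=1,2$, have product $(\omega,\overline{\omega})>0$.
After negating both alternating forms if necessary, both numbers are positive.
Then $(H_j,\C\omega_j)$ with its form is the first cohomology of an elliptic curve $E_j$.
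One of $(E_1,E_2)$ and $(E_2,E_1)$ gives the prescribed orientation. This proves surjectivity.

Now let $f:H_1\otimes H_2\to H_1'\otimes H_2'$ be any isometry.
The isotropic planes $f(H_1\otimes y_1)$ and $f(H_1\otimes y_2)$ are complementary, and so of the same type.
Composing $f$ with the swap if necessary, we get
\[
f(x\otimes y_j)=g_j(x)\otimes y_j' \qquad (j=1,2)
\]
for a basis $y_1',y_2'$ of $H_2'$ and isomorphisms $g_j:H_1\to H_1'$.
Both $\langle g_1x,g_2x'\rangle$ and $\langle g_1x,g_1x'\rangle$ are $\pm\langle x,x'\rangle$, with constant signs.
Hence $g_2=\pm g_1$, and $f$ has the form $g\otimes h$.

Such maps preserve the orientation and the swap does not.
So every isomorphism $W(E_1,E_2)\to W(E_1',E_2')$ of oriented Hodge lattices is some $g\otimes h$.
Then $g$ and $h$ preserve $H^{1,0}$, which gives $E_j\simeq E_j'$.
\end{proof}

\begin{lemma}\label{genus}
Let $T$ be a primitive positive-definite sublattice of rank $2$ in $W=H_1\otimes H_2$.
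Then $T^\perp(-1)$ is in the genus of $T$.
\end{lemma}

\begin{proof}
Both lattices are positive-definite of rank $2$. Fix a prime $p$.
We first find a primitive isotropic plane $I\subset W$ that is complementary to $T$ modulo $p$.
If the determinant vanishes on $T/pT$, then $T/pT$ is of one of the two types, and any other plane of that type will do.
Otherwise $T/pT$ contains at most two lines of pure tensors.
Modulo $p$ there are $p+1\ge3$ planes $H_1\otimes y$, and they meet pairwise in $0$, so one of them will do.

Now tensor with $\Z_p$. Then $W=T\oplus I$ as modules.
Since $W$ is unimodular and $I^\perp=I$, duality gives $W=T^\perp\oplus I$.
So there is an isomorphism $T\to T^\perp$, $t\mapsto t'$, with $t-t'\in I$.
It satisfies $t^2+t'^2=(t-t')^2=0$.
\end{proof}

\subsection{Surfaces with the same transcendental lattice}

\begin{prop}[cf.\ \cite{S-M}]\label{rigid}
Decomposable Abelian surfaces $A,B$ of Picard number $4$ with Hodge isometric transcendental lattices are isomorphic.
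\end{prop}

\begin{proof}
Put $H=H^1(A,\Z)=H_1\oplus H_2$, and write exterior products by juxtaposition.
Let $t_1,t_2$ be any basis of $T_A$.
We claim that $H$ has a basis $z_0,\dots,z_3$ with $z_0z_1z_2z_3=1\in H^4(A,\Z)$ and
\begin{equation}\label{normal}
t_1=z_0z_1+a\,z_2z_3,\qquad t_2=z_0z_2+b\,z_2z_3+c\,z_3z_1 .
\end{equation}
This suffices. Indeed, necessarily $2a=t_1^2$, $b=(t_1,t_2)$ and $2c=t_2^2$,
so the corresponding basis of $T_B$ has the same normal form.
We obtain an isomorphism $H^1(A,\Z)\to H^1(B,\Z)$ taking $\C\omega_A$ to $\C\omega_B$.
It preserves $H^{1,0}=\{\eta\mid\eta\omega=0\}$, so $A\simeq B$.

To prove the claim, use elementary divisors to choose bases of $H_1$ and $H_2$ with $t_1=x_1y_1+e\,x_2y_2$.
Subtracting a multiple of $t_1$ from $t_2$ leaves a vector
\[
t=k\,x_1y_2+l\,x_2y_1+m\,x_2y_2 .
\]
Here $\gcd(k,l,m)=1$ because $t$ is primitive, and $l\neq0$ because $t^2\neq0$.
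Let $s$ be the product of the primes dividing $l$ but not $k$, so that $\gcd(l,k+sm)=1$.
Let $v:H\to\Z$ send $x_1,x_2,y_1,y_2$ to $1,s,-1,0$, and let $\iota(xy)=v(x)y-v(y)x$ be the contraction with $v$. Then
\[
\iota t_1=x_1+y_1+es\,y_2,\qquad \iota t=l\,(x_2+sy_1)+(k+sm)\,y_2 .
\]
Since $\iota t_1$, $x_2+sy_1$, $y_1$, $y_2$ form a basis of $H$, we see that $\iota T_A$ is a primitive sublattice of rank $2$.
It lies in $\Ker v$.

Complete $z_1=\iota t_1$ and $z_2=\iota t_2$ to a basis $z_1,z_2,z_3$ of $\Ker v$.
Take $z$ with $v(z)=1$, and fix the sign of $z_3$ by $zz_1z_2z_3=1$.
As $t_j-zz_j$ lies in $\Ker\iota=\bigwedge^2\Ker v$, we can write
\begin{align*}
t_1&=zz_1+a\,z_2z_3+\beta\,z_3z_1+\gamma\,z_1z_2,\\
t_2&=zz_2+\beta'z_2z_3+c\,z_3z_1+\gamma'z_1z_2 .
\end{align*}
Then (\ref{normal}) holds with $z_0=z+\gamma'z_1-\gamma z_2+\beta z_3$ and $b=\beta+\beta'$.
\end{proof}

\subsection{Formulae for $\delta(A)$ and $\widetilde{\delta}(A)$}

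\begin{prop}\label{weak}
Let $A$ be decomposable with $\rho(A)=4$, and put $T=T_A$. Then
\begin{align*}
\delta(A)&=\sum_{M\in\mathcal{G}(T)}\bigl|SO(T)\backslash\Iso(D_M,D_T)/O(M)\bigr|,\\
\widetilde{\delta}(A)&=\sum_{M\in\widetilde{\mathcal{G}}(T)}\bigl|SO(T)\backslash\Iso(D_M,D_T)/SO(M)\bigr|.
\end{align*}
\end{prop}

\begin{proof}
By Proposition \ref{rigid}, $E_1\times E_2\simeq A$ if and only if $T_{E_1\times E_2}$ is Hodge isometric to $T$.
By Proposition \ref{pairs}, $\delta(A)$ is therefore the number of isomorphism classes of Hodge lattices $(W,\C\omega_A)$ containing $T$ primitively.
By Lemmas \ref{genus} and \ref{glue}, these are the lattices $W_\varphi$ with $M\in\mathcal{G}(T)$ and $\varphi\in\Iso(D_M,D_T)$.

An isomorphism $W_\varphi\to W_{\varphi'}$ preserves $\C\omega_A$, hence $T$.
So it restricts to some $g\in SO(T)$ and an isometry $h:M\to M'$.
Conversely, such a pair $(g,h)$ maps $W_\varphi$ to $W_{\varphi'}$ exactly when $\varphi'=g\varphi h^{-1}$.
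This gives the first formula.
Once $T$ is oriented, orienting $W_\varphi$ amounts to orienting $M$, and $(g,h)$ preserves orientations exactly when $h$ does.
This gives the second.
\end{proof}

\section{The cases of Picard number 2 and 3}

Let $A=E_1\times E_2$. Recall that $\rho(A)=2+\operatorname{rk}\operatorname{Hom}(E_1,E_2)$.
It equals $2$, $3$ or $4$ according as the curves are non-isogenous, isogenous without complex multiplication, or isogenous with complex multiplication.

A one-dimensional subtorus other than $E_1$ and $E_2$ projects onto both, and so is isogenous to both.
If $\rho(A)=2$, there is no such subtorus and $E_1\not\simeq E_2$. This proves (1) of both theorems.

Suppose that $\rho(A)=3$, and write $E(\xi)=\C/(\Z+\Z\xi)$.
By elementary divisors and rescaling, we may assume $E_1=E(\xi)$ and $E_2=E(N\xi)$ for some $N\ge1$.
Here $\operatorname{Im}\xi>0$, and $1,\xi,\xi^2$ are linearly independent over $\Q$.
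In the dual bases we have
\[
\omega_A=(x_1+\xi x_2)(y_1+N\xi y_2)=x_1y_1+\xi\,(x_2y_1+Nx_1y_2)+N\xi^2x_2y_2 .
\]
So $x_1y_1$, $x_2y_2$ and $x_2y_1+Nx_1y_2$ form a basis of $T_A$, and $\det T_A=-2N$.

\begin{prop}\label{three}
Up to isomorphism of each factor, the decompositions of $A$ are the pairs $(E(r\xi),E(s\xi))$
with $r,s$ coprime positive integers and $rs=N$. These pairs are distinct.
\end{prop}

\begin{proof}
Write $A=\C^2/(P\oplus\xi P')$ with $P=\Z^2$ and $P'=\Z\oplus N\Z$.
A number $\lambda$ with $\lambda(\Q+\Q\xi)=\Q+\Q\xi$ is rational, since $\xi$ is not quadratic.
Applied to slopes, this shows that the one-dimensional subtori of $A$ are the images of the lines $\ell\subset\C^2$ defined over $\Q$.
Such a line meets the lattice in $(\ell\cap P)\oplus\xi(\ell\cap P')$.
Its image is therefore $E(r\xi)$ with $r=[\ell\cap P:\ell\cap P']$.

Two lines give a decomposition exactly when both $P$ and $P'$ split along them.
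This means that they are spanned by the vectors of a basis $e_1,e_2$ of $P$ with $P'=\Z re_1\oplus\Z se_2$ for some $r,s\ge1$.
By elementary divisors, such a basis exists for given $r,s$ if and only if $\Z/r\Z\oplus\Z/s\Z\simeq\Z/N\Z$,
that is, $rs=N$ and $\gcd(r,s)=1$.

Finally, if $\lambda(\Z+\Z r\xi)=\Z+\Z r'\xi$, then $\lambda$ is rational, so $\lambda=\pm1$ and $r=r'$.
\end{proof}

For $N>1$ there are $2^{\tau(N)}$ such pairs $(r,s)$, and none has $r=s$. For $N=1$ there is one.
This proves (2) of both theorems.

\section{The case of Picard number 4}

\subsection{Counting formulae}

Let $w\in\{4,6\}$, $\zeta=e^{2\pi i/w}$ and $R=\Z[\zeta]$.
Then $L_w(n)$ is $R$ with the square of $x$ given by $2n|x|^2$, and its rotation group is $\mu=\langle\zeta\rangle$.
Any other positive-definite binary lattice has $SO=\{\pm1\}$.
Indeed, a rotation other than $\pm1$ has integral trace, so it makes the lattice a free module of rank one over one of the two principal rings $R$.

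A lattice in the genus of $L_w(n)$ is $M(n)$, with $M$ even of determinant $4$ or $3$ respectively.
Reduction of binary forms gives $M\simeq L_w(1)$.
As $L_w(n)$ has a reflection, both $\mathcal{G}(L_w(n))$ and $\widetilde{\mathcal{G}}(L_w(n))$ have a single element.

First let $T=T_A$ be none of the $L_w(n)$, $n\ge1$.
Then $SO(M)=\{\pm1\}$ for every $M\in\mathcal{G}(T)$.
Moreover $-1\neq1$ on $D_T$. Otherwise $\det T$ would divide $4$, and since $\det T\equiv0,3\pmod4$ we would have $T\simeq L_4(1)$.
Identifying $\Iso(D_M,D_T)$ with $O(D_M)$, we read off (3) of both theorems from Proposition \ref{weak}.

Now let $T=L_w(n)$. Put $\theta=\zeta-\overline{\zeta}$ and $d=-\theta^2$, so that $d=4$ or $3$.
Then $T^\vee=(n\theta)^{-1}R$.
Multiplication by $n\theta$ identifies $D_T$ with $R/n\theta R$, with the form $2|x|^2/nd \bmod 2\Z$.
Thus $G=O(D_T)$ consists of the additive automorphisms preserving $|x|^2$ modulo $nd$.
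They also preserve $\Tr(x\overline{y})$ modulo $nd$.

\begin{lemma}\label{idem}
The elements of $G$ are the maps $u\sigma_k$, where
\[
\sigma_k(x)=(1-k)x+k\overline{x},
\]
$k$ is an idempotent of $\Z/n\Z$, and $u\in R/n\theta R$ satisfies $|u|^2\equiv1\pmod{nd}$.
The map determines $u$ and $k$.
\end{lemma}

\begin{proof}
Multiplication by $u$ is an isometry, with inverse $\overline{u}$.
For $x\in R$ we have $x-\overline{x}\in\Z\theta$, so the map $\sigma_k$ on $R/n\theta R$ depends only on $k\bmod n$. The identities
\begin{equation}\label{norm}
|\sigma_k(x)|^2=|x|^2+(k^2-k)|x-\overline{x}|^2,\qquad
\sigma_k^2(x)=x+2(k^2-k)(x-\overline{x})
\end{equation}
hold for all real $k$. They show that $\sigma_k\in G$ if $k$ is an integer with $k^2\equiv k\pmod n$.

Conversely, let $\gamma\in G$ and $u=\gamma(1)$.
Then $u^{-1}\gamma$ fixes $1$, so it sends $\zeta$ to the class of some $v\in R$ with
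$\Tr v\equiv\Tr\zeta$ and $|v|^2\equiv1\pmod{nd}$.
Since $\Tr(n\theta\zeta)=-nd$, we may choose $v$ with $\Tr v=\Tr\zeta$.
Then $v=\zeta-k\theta=\sigma_k(\zeta)$ for some $k\in\Q$.
By (\ref{norm}), $k^2-k\in n\Z$, which also forces $k\in\Z$. Hence $\gamma=u\sigma_k$.
Finally, the class of $\zeta-k\theta$ determines $k\bmod n$.
\end{proof}

If $n=1$, the lemma gives $G=\{1,i\}$ for $w=4$ and $G=\{\pm1\}$ for $w=6$.
So $G$ has order $2$ and is the image of $\mu$.
Proposition \ref{weak} gives $\delta(A)=\widetilde{\delta}(A)=1$, which completes the proof of (3) in both theorems.

\begin{prop}
If $T_A\simeq L_w(n)$ with $n>1$, then
\[
2\delta(A)=\widetilde{\delta}(A)=\Bigl(\frac{2^{1-\tau(n)}}{w}+\frac{2\,(1-2^{1-\tau(n)})}{w^2}\Bigr)\,|G| .
\]
\end{prop}

\begin{proof}
Since $|n\theta|>2$, the group $\mu$ embeds in $G$.
The maps $u\sigma_0$ and $u\sigma_1$ normalize $\mu$.
Conversely, if $u\sigma_k$ normalizes $\mu$, then $\sigma_k\zeta\sigma_k^{-1}=\zeta^{\pm1}$.
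Evaluating at $1$ gives $\zeta-k\theta\equiv\zeta$ or $\zeta-\theta$, so $k=0$ or $1$.
As $\Z/n\Z$ has $2^{\tau(n)}$ idempotents, the normalizer of $\mu$ has order $2^{1-\tau(n)}|G|$.

For $\gamma$ in the normalizer, $|\mu\gamma\mu|=w$.
For any other $\gamma$ we have $\mu\cap\gamma\mu\gamma^{-1}=\{\pm1\}$, because $w/2$ is prime, and so $|\mu\gamma\mu|=w^2/2$.
By Proposition \ref{weak},
\[
\widetilde{\delta}(A)=|\mu\backslash G/\mu|=\sum_{\gamma\in G}|\mu\gamma\mu|^{-1},
\]
which is the stated number.

To get $\widetilde{\delta}(A)=2\delta(A)$, it remains to exclude $A\simeq E\times E$.
In $W(E,E)$ the vector $x_1\otimes x_2-x_2\otimes x_1$ has square $-2$.
It is orthogonal to $\omega_1\otimes\omega_1$, and hence to $T_{E\times E}$.
By Lemma \ref{genus}, some lattice in the genus of $L_w(n)$ would then contain a vector of square $2$.
This is impossible for $n>1$.
\end{proof}

Setting $w=4$ and $w=6$ gives (4). Theorems \ref{main1} and \ref{main2} are proved.

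\subsection{The correction}

In \cite[Lemma 5.5]{Ma}, the small double cosets are recognized by the condition that the determinant modulo $n$ be $\pm1$.
But $\sigma_k$ has determinant $1-2k$, and for $n\equiv2\pmod4$ this does not distinguish the idempotents $k$ and $k+n/2$.
This is the source of the term $\tau(n/2)$.

\begin{example}\label{six}
Let $T_A\simeq L_6(6)$.
In Lemma \ref{idem} there are $4$ values of $k$ and $18$ values of $u$ (three modulo $2$ and six modulo $3\theta$), so $|G|=72$.
Theorem \ref{main1} gives $\delta(A)=4$, while the formula of \cite{Ma} gives $6$.

Here is an independent check.
By \cite[Proposition 4.5]{S-M}, the decompositions of this $A$ are the pairs of curves with complex multiplication
by orders of $\Q(\sqrt{-3})$ whose conductors are coprime with product $6$.
The orders of conductor $1,2,3,6$ have class numbers $1,1,1,3$.
Hence $\delta(A)=1\cdot3+1\cdot1=4$.
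The value $4$ also agrees with the class number formula of Kani and K\i r \cite[Theorem 3]{K-K}
for principally polarized surfaces with refined Humbert invariant $x^2+24(y^2+yz+z^2)$.
\end{example}

\end{document}
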